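\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Private and Bandwidth Constrained Goodness-of-Fit Testing for Discrete Distributions: A Direct Proof of the Large Sample Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ servers holds $n$ draws from a distribution on $d$ points. A central server must decide, from short or differentially private messages, whether that distribution is uniform. Vuursteen (2024) obtained the minimax separation rates for large $n$ by asymptotic equivalence with a Gaussian model, whose lower bounds rest on a Brascamp--Lieb inequality. We give an elementary, self-contained proof that uses neither tool. The lower bounds follow from the fact that entrywise products preserve the order of positive semidefinite matrices. The upper bounds follow by rounding Poisson counts to signs. The proof needs only $n\gg d(b\wedge d)+\log m$ for $b$-bit messages, in place of $n\gg(md\log d)^2$. Under $(\epsilon,\delta)$-privacy it removes the logarithmic factors, and shows that consistent testing requires the additional condition $m\epsilon^2\to\infty$.
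\end{abstract}

\section{Introduction}

When data are spread over many servers, inference is often limited by what the servers may disclose. A message may have to fit in a few bits, or to protect the privacy of its sender. Testing whether a discrete distribution is uniform is a basic problem in which to measure the cost of such restrictions.

Vuursteen~\cite{V} determined this cost when each of $m$ servers holds $n$ observations on $d$ symbols and $md\log d/\sqrt n\to0$. His proof transfers the problem to a Gaussian model, and depends on three substantial results. The first is Carter's bound on the Le Cam distance between multinomial and Gaussian experiments~\cite{Carter}. The other two are the Gaussian testing rates under bandwidth constraints~\cite{SVZ23} and under privacy constraints~\cite{CCV}, whose lower bounds use a Brascamp--Lieb inequality. Appendix~B of~\cite{V} explains why that technique does not apply to the multinomial likelihood itself.

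In this paper we work with the multinomial model throughout, and use nothing beyond textbook probability and linear algebra. We split each local likelihood ratio into a linear part and a remainder. The bandwidth constraint is used only on the linear part, and the remainder is treated as if it were transmitted in full. This comparison is an inequality between Gram matrices, so it can be multiplied over the servers. The two parts then give the two terms of the minimax rate. The same argument covers privacy, and three explicit tests attain all the rates.

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:rates} states the rates. Section~\ref{sec:method} presents the key inequality and outlines the tests. A short discussion follows, and the appendix contains the complete proofs.

\subsection{Related work}

For one observation per server, the rates were found in~\cite{ACT1,ACT2,ACT3}. Distributed testing of a Gaussian mean is treated in~\cite{ACTg,SVZ22,SVZ23,CCV}. Canonne and Nimitt~\cite{CN} recently extended the Gaussian upper bounds, and refer to~\cite{SVZ22,SVZ23} for lower bounds. Canonne, Gentle and Singhal~\cite{CGS} give private uniformity tests for several observations per server. We know of no proof of the full rates of~\cite{V} other than the original one.

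Much of our argument is borrowed. The lower bound is a second moment calculation~\cite{IS}. The matrix $\Xi$ below, and the use of its small eigenvalues against local randomness, come from~\cite{ACT1,SVZ23}. The trace bound for $b$-bit messages follows the approach of~\cite{BHO}. Contraction under privacy goes back to~\cite{DJW}, and the passage from approximate to pure local privacy is a known device~\cite{BNS}. Likelihood ratios are split by degree in~\cite{DH}, for estimation, and our random subset of servers resembles the comparison with erasure channels in~\cite{PW}. The step that we have not found elsewhere is to multiply the split over the servers in the positive semidefinite order (Lemma~\ref{lem:key}).

Our tests follow the three-test scheme of~\cite{SVZ23} and the reduction to independent signs of~\cite{ACTg}. They also use a form of domain compression~\cite{ACHST}, a split-sample statistic as in~\cite{DKP}, and randomized response~\cite{Warner}. Rounding counts to bits, with a separate test for signals that saturate the bits, appears in~\cite{CGS}.

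\subsection{Notation and notions}

All parameters depend on a suppressed index $\nu\to\infty$. We write $a\ll b$ if $a/b\to0$, and $a\lesssim b$ if $a/b$ is bounded; $a\asymp b$ means $a\lesssim b\lesssim a$. The letters $c,C$ denote positive universal constants. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $[d]=\{1,\dots,d\}$. A \emph{sign} is a random variable with values in $\{-1,1\}$. For symmetric matrices, $F\preceq G$ means that $G-F$ is positive semidefinite. We use the standard bound $\|P-Q\|_{\mathrm{TV}}\le\frac12\sqrt{\chi^2(P\|Q)}$.

\section{Problem formulation}\label{sec:problem}

\subsection{The distributed framework}

The setting is that of~\cite{V}. Server $j\in[m]$ observes $X^{(j)}\in[d]^n$ and sends a transcript $Y^{(j)}\sim K^j(\cdot\mid X^{(j)},U)$, where $K^j$ is a Markov kernel. The seed $U$ is independent of the data, and the transcripts are independent given the data and $U$. A central server outputs $T(Y)\in\{0,1\}$, where $Y=(Y^{(1)},\dots,Y^{(m)})$. The protocol has \emph{local randomness} (LR) if $U$ is constant, and \emph{shared randomness} (SR) in general.

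\begin{definition}
A protocol has \emph{bandwidth} $b\in\{1,2,\dots\}$ if each transcript takes at most $2^b$ values. It is \emph{$(\epsilon,\delta)$-private} if, for almost every $u$,
\[
K^j(A\mid x,u)\le e^\epsilon K^j(A\mid x',u)+\delta\qquad\text{for all } j,\ A \text{ and all } x,x'\in[d]^n .
\]
\end{definition}

As in~\cite{V}, privacy protects the entire sample of a server. We denote the four classes of protocols by $\mathcal T^{(b)}_{\rm SR}$, $\mathcal T^{(b)}_{\rm LR}$, $\mathcal T^{(\epsilon,\delta)}_{\rm SR}$ and $\mathcal T^{(\epsilon,\delta)}_{\rm LR}$.

\subsection{Distributed goodness-of-fit testing}

The $mn$ observations are i.i.d.\ from a distribution $q$ on $[d]$, where $d\ge2$. For a fixed $R>1$, we test $q=q_0:=(1/d,\dots,1/d)$ against
\[
H_r=\big\{q:\ \|q-q_0\|_1\ge r,\ \ \max_xq_x\le R\min_xq_x\big\}.
\]
The minimax risk over a class $\mathcal T$ is
\[
\mathcal R(\mathcal T,r)=\inf_{T\in\mathcal T}\Big[\PP_{q_0}(T=1)+\sup_{q\in H_r}\PP_q(T=0)\Big],
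\]
where an empty supremum is zero.

\section{Minimax rates in the large sample regime}\label{sec:rates}

We begin with bandwidth constraints.

\begin{theorem}\label{thm:band}
Suppose that $n\gg d(b\wedge d)+\log m$. Let $\mathcal T=\mathcal T^{(b)}_{\rm SR}$ or $\mathcal T=\mathcal T^{(b)}_{\rm LR}$, and let, respectively,
\[
\rho^2\asymp\frac{d}{\sqrt{b\wedge d}\,mn}\wedge\frac{\sqrt d}{\sqrt m\,n}
\qquad\text{or}\qquad
\rho^2\asymp\frac{d^{3/2}}{(b\wedge d)\,mn}\wedge\frac{\sqrt d}{\sqrt m\,n}.
\]
Then $\mathcal R(\mathcal T,M\rho)\to0$ if $M\to\infty$, and $\mathcal R(\mathcal T,M\rho)\to1$ if $M\to0$.
\end{theorem}

The assumption $md\log d/\sqrt n\to0$ gives $n\gg m^2d^2$, so this contains Theorem~1 of~\cite{V}. The result under privacy is as follows.

\begin{theorem}\label{thm:priv}
Suppose that $n\gg d+\log m$, $0<\epsilon\le1$ and $m\delta\to0$. Let $\mathcal T=\mathcal T^{(\epsilon,\delta)}_{\rm SR}$ or $\mathcal T=\mathcal T^{(\epsilon,\delta)}_{\rm LR}$, and let, respectively,
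\[
\rho^2\asymp\frac{d}{mn\epsilon^2}\wedge\frac{\sqrt d}{\sqrt m\,n\epsilon}
\qquad\text{or}\qquad
\rho^2\asymp\frac{d^{3/2}}{mn\epsilon^2}\wedge\frac{\sqrt d}{\sqrt m\,n\epsilon}.
\]
\begin{enumerate}
\item[(i)] If $m\epsilon^2\to\infty$ and $M\to\infty$, then $\mathcal R(\mathcal T,M\rho)\to0$.
\item[(ii)] If $m\epsilon^2\gtrsim1$ and $M\to0$, then $\mathcal R(\mathcal T,M\rho)\to1$.
\item[(iii)] If $m\epsilon^2\lesssim1$, then $\liminf\mathcal R(\mathcal T,r)>0$ for every sequence $r$ with $H_r\neq\emptyset$. If $m\epsilon^2\to0$, this risk tends to $1$.
\end{enumerate}
\end{theorem}

These are the rates of Theorem~2 of~\cite{V}, without its poly-logarithmic factor or its condition $\epsilon\gg n^{-1/4}$. The assumptions made there, $md\to\infty$ and $\delta\asymp(md)^{-p}$ with $p>1$, imply $m\delta\to0$.

\begin{remark}
Theorem~2 of~\cite{V} is stated for all $\epsilon\ge1/\sqrt{md}$. Part (iii) shows that its upper bound fails when $m\epsilon^2$ stays bounded, so the condition in (i) cannot be dropped. For example, $m=2$, $n=d^3$, $\epsilon=d^{-1/4}$ and $\delta=d^{-2}$ satisfy its assumptions as $d\to\infty$. The stated rate then tends to zero, but the risk tends to one even at a fixed small separation.
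\end{remark}

To prove both theorems at once, put
\[
(\bar m,k)=(m,\,b\wedge d)\ \text{ under bandwidth},\qquad(\bar m,k)=(m\epsilon^2,\,1)\ \text{ under privacy}.
\]
The rates then read
\begin{equation}\label{eq:rates}
n\rho^2\asymp\sqrt{\frac d{\bar m}}\wedge\frac{d}{\bar m\sqrt k}\quad\text{(SR)},\qquad\qquad
n\rho^2\asymp\sqrt{\frac d{\bar m}}\wedge\frac{d^{3/2}}{\bar mk}\quad\text{(LR)}.
\end{equation}

\section{Deriving the minimax rates through Gram matrices}\label{sec:method}

Let $V=\{\theta\in\R^d:\sum_x\theta_x=0\}$. Call $\theta\in V$ \emph{admissible} if $q_\theta=q_0+\theta/\sqrt{nd}$ has nonnegative entries. For a single sample $X=(X_1,\dots,X_n)$ with vector of counts $N$, define
\[
Z=\sqrt{d/n}\,(N-nq_0),\qquad L_\theta=\prod_{i=1}^n\big(1+\sqrt{d/n}\,\theta_{X_i}\big).
\]
Thus $L_\theta$ is the likelihood ratio of $q_\theta$ to $q_0$. Write $\E_0$ for expectation under $q_0$, and $s=\ip\theta{\theta'}$. Then $\E_0Z=0$, the matrix $\E_0ZZ^\top$ is the orthogonal projection onto $V$, and
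\[
\E_0L_\theta Z=\theta,\qquad \E_0L_\theta L_{\theta'}=(1+s/n)^n .
\]
Consequently
\begin{equation}\label{eq:split}
L_\theta=1+\ip\theta Z+\psi_\theta,\qquad\E_0\psi_\theta=0,\qquad\E_0\psi_\theta\psi_{\theta'}=(1+s/n)^n-1-s .
\end{equation}

Condition on the seed $U$, and set
\[
A_jf=\E_0\big[f(X^{(j)})\mid Y^{(j)}\big],\qquad\Xi=\sum_{j=1}^m\E_0\big[(A_jZ)(A_jZ)^\top\big].
\]
The likelihood ratio of the $j$th transcript is $A_jL_\theta$.

\begin{definition}
Every family of kernels has \emph{level} $1$. It has \emph{level} $\kappa\in(0,1)$ if, for all $j$, all $f$ with $\E_0f=0$ and all admissible $\theta$,
\[
\E_0(A_jf)^2\le\kappa\,\E_0f^2\qquad\text{and}\qquad|A_jL_\theta-1|\le\sqrt\kappa .
\]
\end{definition}

The first inequality also holds for $\kappa=1$, by Jensen's inequality. Only that case is needed for Theorem~\ref{thm:band}. The following lemma takes the place of the Brascamp--Lieb argument, and is proved in Appendix~\ref{app:key}.

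\begin{lemma}\label{lem:key}
Suppose that the kernels have level $\kappa$, and let $t\ge\kappa m$ be an integer. Let $\pi$ be a prior on a finite set $\Theta$ of admissible vectors, and let $\PP^Y_\pi$ be the corresponding mixture law of $Y$. For independent $\theta,\theta'\sim\pi$,
\[
1+\chi^2\big(\PP^Y_\pi\,\|\,\PP^Y_{q_0}\big)\le\E\exp\big(2\theta^\top\Xi\theta'+2t\ip\theta{\theta'}^2\big)+2^{-t}e^{3\kappa m}.
\]
\end{lemma}

Both constraints give $\kappa m\asymp\bar m$ and $\Tr\Xi\lesssim\bar mk$. For a prior built from random signs, the quadratic term in the exponent yields the first term of each rate in~\eqref{eq:rates}. The bilinear term yields the second.

For the upper bounds, a server rounds its counts to independent signs that are unbiased under the null. Either the signs retain a constant fraction of the signal, or the signal is so large that each server can see it alone. A server then sends a vote based on all its signs, or sends $k$ of the signs, or first merges the symbols into $k$ randomly weighted cells. These three tests attain the three terms in~\eqref{eq:rates}.

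\section{Discussion}

The large sample rates can be derived without Gaussian approximation. In the lower bound, the size of $n$ matters only for an exponential moment of $Z$ and for keeping the prior inside the alternative. This is why $m$ may be almost exponential in $n$. Our tests do not use the bound $R$, so the rates also hold on the full simplex.

We have not treated interactive protocols or small $n$, where the dependence on $b$ is different~\cite{ACT1,ACT2}. Nor have we revisited the separate non-equivalence result in Theorem~3 of~\cite{V}.

\appendix

\section{Gram matrices in the distributed setting}

\subsection{Multiplying over the servers}\label{app:key}

In this subsection, matrices are indexed by $\Theta\times\Theta$. Their products, powers and exponentials are \emph{entrywise}, and $1$ is the all-ones matrix.

A product of positive semidefinite matrices is positive semidefinite, since it is the Gram matrix of tensor products (Schur's theorem). The identity $GG'-FF'=(G-F)G'+F(G'-F')$ and the exponential series therefore give
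\begin{equation}\label{eq:schur}
0\preceq F\preceq G,\quad0\preceq F'\preceq G'\qquad\Longrightarrow\qquad FF'\preceq GG',\quad 1+F\preceq e^F .
\end{equation}
Write $\pi[F]=\sum_{\theta,\theta'}\pi(\theta)\pi(\theta')F(\theta,\theta')$. This is a quadratic form, so $F\preceq G$ implies $\pi[F]\le\pi[G]$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Consider the Gram matrices
\begin{gather*}
G_j(\theta,\theta')=\kappa^{-1}\E_0\big[(A_jL_\theta-1)(A_jL_{\theta'}-1)\big],\\
F_j(\theta,\theta')=\kappa^{-1}\E_0\big[\ip\theta{A_jZ}\ip{\theta'}{A_jZ}\big],\qquad
\Psi(\theta,\theta')=\E_0\psi_\theta\psi_{\theta'} .
\end{gather*}
Since the transcripts are independent under each $q$,
\[
1+\chi^2=\pi\Big[\prod_{j=1}^m(1+\kappa G_j)\Big].
\]
Given real coefficients $c_\theta$, put $v=\sum c_\theta\theta$ and $\psi=\sum c_\theta\psi_\theta$. By~\eqref{eq:split},
\[
c^\top G_jc=\kappa^{-1}\E_0\big(\ip v{A_jZ}+A_j\psi\big)^2\le2\kappa^{-1}\E_0\ip v{A_jZ}^2+2\E_0\psi^2=c^\top(2F_j+2\Psi)c .
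\]
Hence $1+G_j\preceq1+2F_j+2\Psi\preceq(1+2F_j)(1+2\Psi)$. By~\eqref{eq:schur}, every $S\subseteq[m]$ with $|S|\le t$ satisfies
\begin{equation}\label{eq:product}
\prod_{j\in S}(1+G_j)\preceq(1+2\Psi)^t\prod_{j\in S}(1+2F_j).
\end{equation}

Now let $S$ contain each server independently with probability $\kappa$, so that
\[
\prod_{j=1}^m(1+\kappa G_j)=\E_S\prod_{j\in S}(1+G_j).
\]
If $\kappa=1$, then $S=[m]$ and~\eqref{eq:product} always applies. If $\kappa<1$, the entries of $G_j$ lie in $[-1,1]$, so the sets with $|S|>t$ contribute at most
\[
\E\big[2^{|S|}\mathbf 1\{|S|>t\}\big]\le2^{-t}\,\E4^{|S|}\le2^{-t}e^{3\kappa m}.
\]
The right side of~\eqref{eq:product} is positive semidefinite for every $S$. The sets with $|S|\le t$ thus contribute at most its average over all $S$, which is
\[
\pi\Big[(1+2\Psi)^t\prod_{j=1}^m(1+2\kappa F_j)\Big]\le\pi\Big[(1+2\Psi)^t\,e^{2\kappa\sum_jF_j}\Big]
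\]
by~\eqref{eq:schur} again. Here $\kappa\sum_jF_j(\theta,\theta')=\theta^\top\Xi\theta'$.

It remains to bound the entries of $1+2\Psi$. Since $1+s/n=d\ip{q_\theta}{q_{\theta'}}\ge0$, Bernoulli's inequality and~\eqref{eq:split} give
\[
1\le1+2\Psi(\theta,\theta')\le1+2(e^s-1-s)\le e^{2s^2}.
\]
For the last step, the third expression is at most $1+2s^2$ when $|s|\le1$, and at most $2e^{|s|}$ otherwise.
\end{proof}

\subsection{The effect of the constraints}

\begin{lemma}\label{lem:band}
If the kernels have bandwidth $b$ and $n\ge dk$, where $k=b\wedge d$, then $\Tr\Xi\le9mk$.
\end{lemma}

\begin{proof}
We show that $\E_0\|A_jZ\|^2\le9k$. For $b\ge d$ this follows from $\E_0\|Z\|^2\le d$, so let $b<d$.

For a unit vector $v$, the variable $\sqrt b\ip vZ$ is a sum of $n$ independent centered terms. Each is bounded by $\sqrt{bd/n}\le1$ and has variance at most $b/n$. As $e^x\le1+x+x^2$ on $[-1,1]$, we obtain $\E_0e^{\sqrt b\ip vZ}\le e^b$.

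Let $z_y=\E_0[Z\mid Y^{(j)}=y]$, and take $v$ in the direction of $z_y$. Jensen's inequality gives
\[
\PP_{q_0}(Y^{(j)}=y)\,e^{\sqrt b\|z_y\|}\le\E_0e^{\sqrt b\ip vZ}\le e^b .
\]
Summing over the at most $2^b$ values of $y$ shows that $\xi=\sqrt b\|A_jZ\|-2b$ has $\E_0e^\xi\le1$. Hence $\E_0\xi_+^2\le1$, and $b\,\E_0\|A_jZ\|^2\le(2b+1)^2\le9b^2$.
\end{proof}

\begin{lemma}\label{lem:priv}
Let $0\le3\delta\le\epsilon\le1$ and $\eta=e^{3\epsilon}-1$. Any $(\epsilon,\delta)$-private kernels can be modified, by at most $2\delta$ in total variation at each input, so that $|A_jL_\theta-1|\le\eta$ for all admissible $\theta$, the level is $1\wedge\eta^2$, and $\Tr\Xi\le m\eta^2$.
\end{lemma}

\begin{proof}
Let $p_x$ be the density of $K^j(\cdot\mid x)$ with respect to a common measure, and let $p=p_{x_0}$ for a fixed input $x_0$. Privacy gives
\[
\int(p_x-e^\epsilon p)_+\le\delta,\qquad\int(e^{-\epsilon}p-p_x)_+\le\delta .
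\]
Clip $p_x$ to $[e^{-\epsilon}p,e^\epsilon p]$. The result has mass in $[1-\delta,1+\delta]$; normalize it to a density $p'_x$. Then $\int|p'_x-p_x|\le3\delta$, and for all $x,x'$,
\[
p'_x\le e^{2\epsilon}\,\frac{1+\delta}{1-\delta}\,p'_{x'}\le e^{3\epsilon}p'_{x'} .
\]
So $\Lambda(x,y)=p'_x(y)/\E_0p'_X(y)$ satisfies $|\Lambda-1|\le\eta$. For the modified kernel, $A_jf(y)=\E_0[f(X)\Lambda(X,y)]$. It follows that $|A_jL_\theta-1|\le\eta$, and that $|A_jf|\le\eta\,\E_0|f|$ whenever $\E_0f=0$. This proves the claim on the level. Taking $f=\ip vZ$ for unit vectors $v$ gives $\|A_jZ\|\le\eta$.
\end{proof}

\section{Rounding counts to signs}

Let $\phi_v(x)$ denote $x/(4\sqrt v)$ clipped to $[-1,1]$. We use the next lemma twice, once to round a count and once to cast a vote.

\begin{lemma}\label{lem:round}
Let $D\ge0$ satisfy $\operatorname{Var}D\le\E D<\infty$. Suppose that, given $D$, the variable $W$ is symmetric with variance at most $v$, where $v\ge1$. Then $\E\phi_v(W)=0$ and
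\[
\E\phi_v(W+D)\ge c\,\frac{\E D}{\sqrt v+\E D}.
\]
\end{lemma}

\begin{proof}
The function $\phi_v$ is odd and nondecreasing. Given $D$, the event $|W|\le2\sqrt v$ has probability at least $3/4$. On this event, $\phi_v(W+D)-\phi_v(W)\ge\frac14D/(\sqrt v+D)$. If $\E D>0$, the Cauchy--Schwarz inequality gives
\[
\E\frac D{\sqrt v+D}\ge\frac{(\E D)^2}{\E[D(\sqrt v+D)]}\ge\frac{\E D}{\sqrt v+1+\E D}.\qedhere
\]
\end{proof}

A \emph{batch} is an i.i.d.\ sample from $q$ whose size is $\mathrm{Poisson}(n/4)$. Given $\ell\le d$, split $[d]$ into cells $I_1,\dots,I_\ell$, each of size at most $2d/\ell$. For weights $w\in[0,1]^d$, put
\[
\Delta=\sum_{i=1}^\ell\Big|\sum_{x\in I_i}w_x(q_x-1/d)\Big| .
\]

\begin{lemma}\label{lem:signs}
Let $n\ge d$. From one batch, a server that knows $w$ can compute either a sign called the \emph{alarm}, or a vector $S$ of $\ell$ independent signs with mean $\mu$, such that:
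\begin{enumerate}
\item[(a)] under $q_0$, the alarm has mean at most $-1/2$, and $\mu=0$;
\item[(b)] under every $q$, the alarm has mean at least $1/2$, or $\|\mu\|^2\ge cn\Delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep each observation $x$ with probability $w_x$, and let $N_i$ count the kept observations in $I_i$. The $N_i$ are independent Poisson variables with means $\lambda_i=\frac n4\sum_{x\in I_i}w_xq_x$. Let $\lambda_i^0$ be the means under $q_0$, and put $v=n/\ell\ge1$ and $\zeta=(\lambda-\lambda^0)/\sqrt v$. Then
\[
\lambda_i^0\le v/2,\qquad\E\|N-\lambda\|^2\le n/4,\qquad\|\zeta\|_1=\Delta\sqrt{n\ell}/4 .
\]

Let the alarm be $+1$ exactly when $\|N-\lambda^0\|^2>n$. By Markov's inequality, this has probability at most $1/4$ under $q_0$. It has probability at least $3/4$ if $\|\lambda-\lambda^0\|^2\ge4n$, that is, if $\|\zeta\|^2\ge4\ell$.

To obtain $S$, simulate independent $N_i'\sim\mathrm{Poisson}(\lambda_i^0)$, and independently draw signs $S_i$ with conditional means $\phi_v(N_i-N_i')$. Up to a change of sign, $N_i-N_i'$ is distributed as $W+D$. Here $W$ is the difference of two independent $\mathrm{Poisson}(\lambda_i\wedge\lambda_i^0)$ variables, and $D\sim\mathrm{Poisson}(\sqrt v|\zeta_i|)$ is independent of $W$. Lemma~\ref{lem:round} gives $\mu=0$ under $q_0$, and $|\mu_i|\ge c|\zeta_i|/(1+|\zeta_i|)$ in general. If $\|\zeta\|^2<4\ell$, the Cauchy--Schwarz inequality yields
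\[
\frac{n\ell\Delta^2}{16}=\|\zeta\|_1^2\le c^{-2}\|\mu\|^2\sum_{i=1}^\ell(1+|\zeta_i|)^2\le10c^{-2}\ell\,\|\mu\|^2 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:band} and~\ref{thm:priv}}

Throughout, $r=M\rho>0$ with $\rho$ as in~\eqref{eq:rates}.

\begin{proof}[Proof of the lower bounds]
Let $M\to0$ and $\bar m\gtrsim1$. Fix a protocol and a value of the seed. All estimates below are uniform in both.

Under bandwidth constraints, take $\kappa=1$ and apply Lemma~\ref{lem:band}. Under privacy, $\delta\ll1/m\lesssim\epsilon^2$, so we may modify the kernels as in Lemma~\ref{lem:priv}. This changes every error probability by at most $2m\delta=o(1)$. In both cases the kernels have a level $\kappa$ with
\[
\kappa m\asymp\bar m,\qquad\Xi\preceq\kappa mI,\qquad\Tr\Xi\lesssim\bar mk .
\]

\emph{The prior.} Note that $\Xi$ maps $\R^d$ into $V$. For shared randomness, let $\Pi$ be the orthogonal projection onto $V$. For local randomness, let it project onto the span of the eigenvectors for the $\lfloor d/2\rfloor$ smallest eigenvalues of $\Xi$ on $V$. These eigenvalues are at most $2\Tr\Xi/d$. In neither case does $\Pi$ depend on a random seed, and $\Tr\Pi\ge d/3$. The matrix $B=\Pi\Xi\Pi$ satisfies
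\[
\|B\|_F^2\le\kappa m\Tr\Xi\lesssim\bar m^2k\quad\text{(SR)},\qquad\|B\|_F^2\le2(\Tr\Xi)^2/d\lesssim\bar m^2k^2/d\quad\text{(LR)}.
\]
Put $\tau=6r\sqrt{n/d}$. Since $M\to0$, \eqref{eq:rates} gives $\tau^2\|B\|_F\to0$ and $\tau^4d\bar m\to0$. Choose integers $t$ with $\bar m\ll t\ll1/(\tau^4d)$. Then $2^{-t}e^{3\kappa m}\to0$.

Let $\sigma$ be uniform on $\{-1,1\}^d$, and let $\pi$ be the law of $\theta=\tau\Pi\sigma$ conditioned on
\[
\mathcal E=\big\{\sigma^\top\Pi\sigma\ge d/6,\ \ \|\Pi\sigma\|_\infty\le\sqrt{2\log(24d)}\big\}.
\]
The variable $\sigma^\top\Pi\sigma$ is at most $d$ and has mean at least $d/3$, so the first condition has probability at least $1/6$. By Hoeffding's inequality, the second fails with probability at most $1/12$. Hence $\PP(\mathcal E)\ge1/12$.

On $\mathcal E$ we have $\|\Pi\sigma\|_1\ge\sigma^\top\Pi\sigma\ge d/6$, which gives $\|q_\theta-q_0\|_1\ge r$. Also
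\[
\max_x|d\,(q_\theta)_x-1|\le6r\sqrt{2\log(24d)}\to0,
\]
because $r^2\ll\sqrt d/n\lesssim d^{-1/2}$. So eventually $q_\theta\in H_r$ for every $\theta$ in the support of $\pi$.

\emph{The divergence.} For independent, unconditioned $\sigma,\sigma'$, the exponent in Lemma~\ref{lem:key} is $Q_1+Q_2$, where
\[
Q_1=2\tau^2\sigma^\top B\sigma',\qquad Q_2=2t\tau^4(\sigma^\top\Pi\sigma')^2 .
\]
Apply Lemma~\ref{lem:rad} to the matrix $8\tau^2B$ and, given $\sigma'$, to the row vector $4\sqrt t\,\tau^2(\Pi\sigma')^\top$. This gives
\[
\E e^{4Q_1}\le\E e^{\|8\tau^2B\sigma'\|^2/2}\le\big(1-64\tau^4\|B\|_F^2\big)^{-1/2}\to1,\qquad
\E e^{4Q_2}\le\big(1-16t\tau^4d\big)^{-1/2}\to1 .
\]
Thus $\Phi=e^{Q_1+Q_2}$ has $\E\Phi^2\le1+o(1)$ by the Cauchy--Schwarz inequality, and $\E\Phi\ge1$ by Jensen's inequality. Therefore $\E|\Phi-1|\to0$. Conditioning both $\sigma$ and $\sigma'$ on $\mathcal E$ multiplies this expectation by at most $144$, so Lemma~\ref{lem:key} gives $\chi^2(\PP^Y_\pi\|\PP^Y_{q_0})\to0$.

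Given the seed, every test therefore has $\PP_{q_0}(T=1)+\PP_\pi(T=0)\ge1-o(1)$. Averaging over the seed proves the lower bound in Theorem~\ref{thm:band}, and Theorem~\ref{thm:priv}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priv}(iii)]
Replacing $\epsilon$ by $\epsilon\vee3\delta$ preserves privacy and changes $m\epsilon^2$ by $o(1)$. Fix the seed and some $q\in H_r$, and modify the kernels as in Lemma~\ref{lem:priv}. Then
\[
1+\chi^2(\PP_q^Y\|\PP_{q_0}^Y)\le(1+\eta^2)^m\le\Gamma:=e^{Cm\epsilon^2}.
\]
If $m\epsilon^2\to0$, the sum of the two error probabilities is at least $1-o(1)$. In general, the Cauchy--Schwarz inequality gives $\PP_q(T=1)^2\le\Gamma\,\PP_{q_0}(T=1)$, so the sum is at least $1/(4\Gamma)$. Undoing the modification costs at most $4m\delta=o(1)$. Now average over the seed.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $M\to\infty$. Assume first that $\bar m\to\infty$. In this case we use only $n\ge d$ and $n\gg\log m$.

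Each server sends at most $k$ signs, after multiplying each by an independent sign of mean $\gamma$. We take $\gamma=1$ under bandwidth constraints. Under privacy we take $\gamma=\tanh(\epsilon/2)$, which makes the single sign $(\epsilon,0)$-private. In both cases $m\gamma^2\asymp\bar m$.

Each server forms two disjoint batches from its sample. If it has too few observations, it replaces its signs by $+1$ before the multiplication. By Chernoff's bound, this happens at some server with probability at most $me^{-n/6}\to0$. We may therefore treat all batches as available and independent.

Each test below specifies cells and weights for Lemma~\ref{lem:signs}. Half of the servers send their alarms, and the central server rejects if the sum is positive. By Chebyshev's inequality, this step errs with probability $O(1/\bar m)$ under $q_0$, and also whenever the alarm has mean at least $1/2$. The central server also rejects if a second test, run on the other half, rejects. That test need only distinguish $\mu=0$ from $\|\mu\|^2\ge cn\Delta^2$.

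\emph{Test I: $nr^2\gg\sqrt{d/\bar m}$.} Take $\ell=d$, singleton cells and $w\equiv1$, so that $\Delta\ge r$. Each server computes $S,S'$ from its two batches, and votes with a sign of conditional mean $\phi_d(\ip S{S'})$.

The products $S_iS_i'$ are independent signs with means $\mu_i^2$. In law, the $i$th product is forced to equal $1$ with probability $\mu_i^2$, and is a fair sign otherwise. So $\ip S{S'}$ is distributed as $W+D$, where $D$ counts the forced products and $W$ sums the others. Here $\operatorname{Var}D\le\E D=\|\mu\|^2$. By Lemma~\ref{lem:round}, the vote has mean zero under $q_0$, and mean at least $c\|\mu\|^2/(\sqrt d+\|\mu\|^2)$ in general.

Apply Lemma~\ref{lem:central} to the votes, in dimension one, with $h\asymp m$ and $\beta\asymp1\wedge(n^2r^4/d)$. The errors vanish because $\bar m\beta\to\infty$.

\emph{Test II: $nr^2\gg d^{3/2}/(\bar mk)$ and $d\le k\sqrt{\bar m}$.} The second condition says that this term attains the LR minimum in~\eqref{eq:rates}. It implies $mk/d\to\infty$. Use the cells and weights of Test~I. Divide the coordinates of $S$ into $\lceil d/k\rceil$ groups of size at most $k$. Assign equally many servers to each group, and let each send the signs in its group.

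Lemma~\ref{lem:central} applies in dimension $d$, with $h\asymp mk/d$ and $\beta\asymp nr^2$. The errors vanish because $\gamma^2h\beta/\sqrt d\asymp\bar mknr^2/d^{3/2}\to\infty$.

\emph{Test III: $nr^2\gg d/(\bar m\sqrt k)$, with shared randomness.} Take $\ell=k$, let the seed be the random vector $w$ of Lemma~\ref{lem:ball}, and let each server send $S$. Choose $\alpha\to0$ so slowly that $\alpha^2nr^2\gg d/(\bar m\sqrt k)$.

For $q\in H_r$, let $a^i$ equal $q-q_0$ on $I_i$ and zero elsewhere. Call $i$ bad if $|\ip w{a^i}|<2\alpha\|a^i\|$. By Lemma~\ref{lem:ball}, this has probability $O(\alpha)$. By Markov's inequality, with probability $1-O(\alpha)$ the bad indices carry at most half of $\sum_i\|a^i\|$. On that event,
\[
\Delta\ge\alpha\sum_i\|a^i\|\ge\alpha\sqrt{k/(2d)}\,\sum_i\|a^i\|_1\ge\alpha r\sqrt{k/(2d)} .
\]
Given $w$, Lemma~\ref{lem:central} applies in dimension $k$, with $h\asymp m$ and $\beta\asymp\alpha^2nr^2k/d$. The errors vanish because $\gamma^2h\beta/\sqrt k\asymp\bar m\alpha^2nr^2\sqrt k/d\to\infty$. The central server does not need to know $w$.

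All error bounds are uniform over $q\in H_r$. Choosing the test for the smaller term in~\eqref{eq:rates} proves Theorem~\ref{thm:priv}(i), and also the upper bound in Theorem~\ref{thm:band} when $m\to\infty$.

By passing to subsequences, it remains to treat Theorem~\ref{thm:band} for bounded $m$. There $nr^2\gg\sqrt d$. The first server splits its sample into $m'$ parts of size $n'=\lfloor n/m'\rfloor$. As $n\gg d$, we can let $m'\to\infty$ so slowly that $n'\ge d$, $n'\gg\log m'$ and $n'r^2\gg\sqrt d$. The server then simulates Test~I on these parts and sends the verdict in one bit.
\end{proof}

\section{Auxiliary lemmas}

The following three facts are standard.

\begin{lemma}\label{lem:rad}
Let $\sigma$ be uniform on $\{-1,1\}^d$. Then $\E e^{\ip v\sigma}\le e^{\|v\|^2/2}$ for all $v\in\R^d$, and $\E e^{\|B\sigma\|^2/2}\le(1-\|B\|_F^2)^{-1/2}$ for every matrix $B$ with $d$ columns and $\|B\|_F<1$.
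\end{lemma}

\begin{proof}
The first bound follows from $\cosh x\le e^{x^2/2}$. If $g$ is a standard Gaussian vector and $s_i$ are the singular values of $B$, then
\[
\E e^{\|B\sigma\|^2/2}=\E e^{\ip g{B\sigma}}\le\E e^{\|B^\top g\|^2/2}=\prod_i(1-s_i^2)^{-1/2}\le\Big(1-\sum_is_i^2\Big)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:central}
Let $\mu\in\R^\ell$, and suppose that we observe independent signs, $2h$ of them with mean $\gamma\mu_i$ for each $i\in[\ell]$. If $\gamma^2h\beta/\sqrt\ell\to\infty$, then $\mu=0$ can be tested against $\|\mu\|^2\ge\beta$ with uniformly vanishing errors.
\end{lemma}

\begin{proof}
Average the first and the last $h$ signs of each coordinate to obtain independent vectors $\bar S,\bar S'$. Then $\ip{\bar S}{\bar S'}$ has mean $\gamma^2\|\mu\|^2$ and variance at most $\ell/h^2+2\gamma^2\|\mu\|^2/h$. Reject when it exceeds $\gamma^2\beta/2$, and apply Chebyshev's inequality.
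\end{proof}

\begin{lemma}\label{lem:ball}
Let $w_1,\dots,w_d$ be independent, each the average of two independent uniform variables on $[0,1]$. Then $\PP(|\ip wa|<\alpha\|a\|)\le C\alpha$ for all $a\in\R^d$ and $\alpha>0$.
\end{lemma}

\begin{proof}
We may assume that $\|a\|=1$. The function $f(x)=(\sin x/x)^2$ satisfies $f(x)\le1/(1+cx^2)$, by its expansion at zero, continuity and its decay at infinity. So the characteristic function of $\ip wa$ at $\xi$ has modulus
\[
\prod_xf(\xi a_x/4)\le\prod_x\big(1+c\xi^2a_x^2/16\big)^{-1}\le\big(1+c\xi^2/16\big)^{-1}.
\]
This is integrable, so by Fourier inversion $\ip wa$ has a density bounded by a universal constant.
\end{proof}

\end{document}
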